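# Convergence of the perturbative series for the acoustic excitations of disordered media at real frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** The perturbative series for the self-energy of a three-dimensional random elastic medium is shown to converge geometrically on the real frequency axis at weak disorder. The media are random mosaics with sharp interfaces, and they include one whose covariance is exactly exponential. Convergence holds for wavevectors $q<3\omega/c_L$. For Poisson ratios below $7/16$ this region contains both acoustic branches, including wavelengths comparable with the size of the domains. The Dyson equation is thereby solved exactly in this region, with an error bound for every truncation. For the exponential covariance we obtain the exact acoustic poles and prove that the longitudinal current has a secondary peak near the transverse frequency at large wavevectors. We also give an explicit range of wavevectors in which there is no such peak.

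## Introduction

Glasses, polycrystals and composites consist of domains with different elastic constants. The domains attenuate an acoustic wave and mix its longitudinal and transverse polarizations. Both effects are encoded in the self-energy $\Sigma(\mathbf q,\omega)$ of the averaged Green's dyadic. The self-energy is known formally as a series in the disorder strength $\epsilon$. At real frequency the free propagator decays only like the inverse distance, so the integrals in this series are not absolutely convergent.

The usual course is to keep selected terms. The lowest one gives the Born, or Bourret, approximation [2–5], and a self-consistent version is widely used for glasses [6]. Izzo, Ruocco and Cazzato [1] added wavevector-dependent corrections to the Born term. Their Generalized Born Approximation (GBA) describes both Rayleigh attenuation and a transverse feature in the longitudinal spectrum. Their convergence theorem concerns the expansion of one approximate propagator, and they point out that the distance from the exact solution remains unknown. Recent work gives closed forms at the Born level [7] and further partial resummations [8], which are assessed by comparison with simulations.

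Rigorous results cover other regimes. Bourgain [9] proved convergence and kernel decay for the series at zero frequency; see also [10, 11]. Kinetic limits, such as [12] for lattice waves, give the leading order as $\epsilon\to0$. For the Anderson model, the averaged resolvent has been controlled at a distance $\epsilon^{2+\kappa}$ from the spectrum [13], and on the spectrum with an infrared cut-off [14]. Hasler and Koberstein [15] obtained asymptotic expansions for Poisson potentials whose coefficients have finite limits on the spectrum. We know of no earlier proof that the full series in the elastic contrast converges at real non-zero frequency.

We give such a proof for a class of random mosaics, at fixed small $\epsilon$ and without damping or cut-off. It uses two known ideas. One is complex scaling [16], applied here to the probability law of the medium. The other is Bourgain's observation that an irreducible scattering path covers the distance between its ends three times.

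Sec. 1 defines the series and the media. Sec. 2.1 states and proves the convergence theorem. Sec. 2.2 treats the exponential covariance, Sec. 2.3 the mixing of polarizations, and Sec. 2.4 the acoustic poles. Two appendices contain elementary calculations.

## 1. Methods

### 1.1 The Dyson equation and its perturbative series

The density is one, and the elastic tensor is $C_0+\epsilon V(\mathbf x)$. The tensor $C_0$ is isotropic and positive, with shear modulus $\mu_0$ and velocities $c_L>c_T$. The field $V$ is bounded, symmetric and stationary, with $\langle V\rangle=0$. Let $D$ map a displacement to its strain. For $\operatorname{Im}z>0$ put

$$
A_0=D^*C_0D,\qquad G_0=(z^2-A_0)^{-1},\qquad G=(z^2-A_0-\epsilon D^*VD)^{-1},\qquad \Gamma(z)=DG_0D^*,
$$

where the operators are defined by their quadratic forms. In Fourier space $A_0=q^2(c_L^2P_L+c_T^2P_T)$, with $q=|\mathbf q|$ and $P_L,P_T$ the polarization projectors. Since $|z^2-\lambda|\ge\lambda\sin(\arg z)$ for $\lambda\geq0$,

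$$
\|\Gamma(z)\|\le \frac{1}{c_T^2\sin(\arg z)} .\tag{1}
$$

Let $\Pi=1-\langle\cdot\rangle$. For a deterministic force $f$, the strain $E=DGf$ satisfies $E=DG_0f+\epsilon\Gamma VE$. Hence $E=\langle E\rangle+\epsilon\Gamma\Pi VE$. If $\epsilon\|V\|_\infty\|\Gamma\|<1$, iteration gives the Dyson equation

$$
(z^2-A_0-\Sigma)\langle G\rangle=1,\qquad \Sigma=\sum_{n\ge2}\epsilon^n\Sigma_n,\qquad \Sigma_n=D^*M_nD,\qquad M_n=\big\langle V(\Gamma\Pi V)^{n-1}\big\rangle .\tag{2}
$$

By stationarity these operators are Fourier multipliers. The Born approximation is $\epsilon^2\Sigma_2$. The condition used to derive (2) fails near the real axis for every $\epsilon>0$.

### 1.2 The random medium

We use Matheron's dead leaves model [17]. A *leaf* $(b,t,v)$ consists of a ball $b$ with centre $\mathbf y$ and radius $r$, an arrival time $t>0$, and a symmetric elastic tensor $v$ with $\|v\|\le v_0$. The leaves form a Poisson process with intensity

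$$
\nu(r)\,db\,dt\,\pi_t(dv),\qquad db=d\mathbf y\,dr ,
$$

where the $\pi_t$ are probability laws. The value $V(\mathbf x)$ is the tensor of the earliest leaf that covers $\mathbf x$. Lengths are measured in units of a domain size $a$. We assume:

**(H)** *The function $\nu\ge0$ is not identically zero. It extends holomorphically to a sector $|\arg r|<\theta_*$, on which $|\nu(r)|\le N_0e^{-|r|}$.*

If $\pi_t$ does not depend on $t$, space is divided into domains with independent tensors, which may be isotropic or not. If $\pi_t$ switches from one fixed tensor to another at a given time, the medium consists of overlapping spheres in a matrix, at any volume fraction. Appendix B gives a $\nu$ for which the covariance is exactly $e^{-|\mathbf x|}$.

For real $s>0$, the dilated field $V(s\mathbf x)$ is the same model with $\nu$ replaced by

$$
\nu_s(r)=s^4\nu(sr).\tag{3}
$$

### 1.3 Basic considerations

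A dilation of the medium is equivalent to a rescaling of $\mathbf q$ and $\omega$. By (3), it changes only the intensity of the leaves, and the intensity can be made complex. At $s=e^{i\theta}$ a real frequency becomes $e^{i\theta}\omega$, so each propagator decays at the rate $\omega\sin\theta/c_L$.

This has two costs. First, averages are taken with a complex measure. We show that this costs only a constant factor per scattering event. Second, the external plane wave grows at the rate $q\sin\theta$. The three traversals of an irreducible path compensate for this growth when $q<3\omega/c_L$.

## 2. Results and Discussion

### 2.1 Convergence of the series

Put $\ell(\omega)=\log(e+1/\omega)$. For a matrix $X$ write $\operatorname{Im}X=(X-X^*)/2i$.

**Theorem I.** *Assume (H), and fix $\omega_{\max}>0$ and $0<\delta<1$. There are $\varphi>0$ and $K<\infty$, depending only on these numbers and on $C_0,\nu,v_0$, such that the following holds on*

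$$
\mathcal D=\{(\mathbf q,z):\ \mathbf q\in\mathbb R^3,\ \ 0<|z|<\omega_{\max},\ \ -\varphi<\arg z<\pi/4,\ \ c_Lq<(3-\delta)|z|\},
$$

*with $\ell=\ell(|z|)$.*

*(i) Each $\Sigma_n(\mathbf q,z)$ extends from $\operatorname{Im}z>0$ to $\mathcal D$, holomorphically in $z$ and continuously in $\mathbf q$, and*

$$
\|\Sigma_n(\mathbf q,z)\|\le q^2K^n\ell^{\,n-1}.
$$

*(ii) At real frequency, $\|\operatorname{Im}\Sigma_n(\mathbf q,\omega)\|\le q^2\omega^3K^n\ell^{\,n-2}$.*

*(iii) If $K\epsilon\ell\le1/2$, the series $\Sigma=\sum_n\epsilon^n\Sigma_n$ converges. For $\operatorname{Im}z>0$ the exact averaged Green's dyadic is*

$$
\langle G\rangle(\mathbf q,z)=\big[z^2-A_0(\mathbf q)-\Sigma(\mathbf q,z)\big]^{-1}.
$$

*This formula continues it meromorphically through the real axis.*

In particular, at real frequency the remainder $\mathcal R_N=\Sigma-\sum_{n\le N}\epsilon^n\Sigma_n$ obeys

$$
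\|\mathcal R_N\|\le2q^2(K\epsilon)^{N+1}\ell^{N},\qquad 
\|\operatorname{Im}\mathcal R_N\|\le2q^2\omega^3(K\epsilon)^{N+1}\ell^{N-1}.\tag{4}
$$

The error of the Born self-energy is therefore $O(\epsilon^3)$. It is $O(\epsilon^4)$ if the $\pi_t$ are invariant under $v\to-v$, since the odd terms then vanish. The leading corrections are

$$
M_3=\langle V\Gamma V\Gamma V\rangle,\qquad M_4=\langle V\Gamma V\Gamma V\Gamma V\rangle-\langle V\Gamma V\rangle\Gamma\langle V\Gamma V\rangle .
$$

The GBA has no counterpart of $M_3$, and it approximates only the nested pairing in $M_4$.

The proof occupies the rest of this subsection. Constants $C,c,K_1,K_2,\dots$ do not depend on $n$, $\mathbf q$, $z$ or $\epsilon$. We write $Q_j$ for the unit cube centred at $j\in\mathbb Z^3$.

**Averages with a complex intensity.** Put $\beta=1/8$ and $p_0=\int_2^3\nu\,dr$. By analyticity, $p_0>0$. For small $\theta_0\le1/2$ and complex $s$ with $|s-1|<\theta_0$, (H) gives $|\nu_s(r)|\le6N_0e^{-r/2}$. Define

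$$
h(r)=\sup_{|s-1|<\theta_0}|\nu_s(r)-\nu(r)|\quad(r<r_0),\qquad h(r)=7N_0e^{-r/4}\quad(r\ge r_0).
$$

Choose $r_0$ large and then $\theta_0$ small. By dominated convergence we can arrange that

$$
H:=\int_0^\infty(1+2r)^3h(r)\,dr\le p_0/4.\tag{5}
$$

**Lemma 1.** *Let $J$ be a finite set of cubes $Q_j$, and let $F$ be a bounded measurable function of the restriction of $V$ to these cubes. For every complex function $w(b)$ with $|w-\nu|\le h$ there is a value $\langle F\rangle_w$, linear in $F$, such that:*

*(a) if $w\ge0$, it is the average of $F$ in the model with intensity $w(b)\,db\,dt\,\pi_t(dv)$;*

*(b) $|\langle F\rangle_w|\le2^{|J|}\sup|F|$;*

*(c) it is holomorphic in any parameters on which $w$ and $F$ depend holomorphically, provided $|w-\nu|\le h$ and $F$ is locally uniformly bounded.*

*Proof.* Call a leaf a *cap* of the cube $Q$ if $\mathbf y\in Q$ and $2\le r\le3$. A cap covers its cube. For a configuration $\chi$ of leaves, let $\tau_Q$ be the arrival time of the first cap of $Q$, and put

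$$
\Omega(\chi)=\{(b,t,v):\ \text{for some } Q\in J,\ b\text{ meets }Q\text{ and }t\le\tau_Q\}.
$$

The function $F$ depends only on $\chi\cap\Omega(\chi)$. Call a finite configuration $\chi'$ *complete* if it contains a cap of each $Q\in J$ and lies in $\Omega(\chi')$. Then $\chi\cap\Omega(\chi)=\chi'$ if and only if $\chi'$ is complete, $\chi'\subset\chi$, and $\chi$ has no other leaf in $\Omega(\chi')$.

We use the Mecke formula [18, Theorem 4.4]. For a Poisson process $\chi$ with diffuse intensity $m$, the mean of $\sum f(\chi',\chi\setminus\chi')$ over the $k$-point subsets $\chi'$ equals $\frac1{k!}\int\langle f(\chi',\chi)\rangle\,m^{k}(d\chi')$. For $w\ge0$ it gives the stopping-set formula (compare [19])

$$
\langle F\rangle_w=\sum_{k\geq1}\frac1{k!}\int \mathbf 1[\chi'\text{ complete}]\,F(\chi')\,e^{-w(\Omega(\chi'))}\prod_{i=1}^kw(b_i)\,db_i\,dt_i\,\pi_{t_i}(dv_i).\tag{6}
$$

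Here $\chi'=\{(b_i,t_i,v_i)\}_{i\le k}$ and $w(\Omega)=\int_\Omega w\,db\,dt$. We take (6) as the definition for complex $w$.

Since $|w|\le\nu+h$ and $\operatorname{Re}w\ge\nu-h$, the integrand is bounded by $\sup|F|\,e^{2h(\Omega)}$ times the probability density in (6) for the intensity $\nu+h$. The centres of the balls of radius $r$ that meet a cube fill a volume at most $(1+2r)^3$. Thus $h(\Omega)\le H\sum_{Q\in J}\tau_Q$.

Distinct cubes have disjoint sets of caps. Under the intensity $\nu+h$ the $\tau_Q$ are therefore independent exponential variables of rate at least $p_0$. By (5),

$$
|\langle F\rangle_w|\le\sup|F|\,\Big(\frac{p_0}{p_0-2H}\Big)^{|J|}\le2^{|J|}\sup|F| .
$$

The dominating function does not depend on $w$, which also proves (c). ∎

Taking matrix elements extends the lemma to operator-valued $F$.

**Irreducible averages.** Let $T_1,\dots,T_{n-1}$ be deterministic Fourier multipliers with

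$$
\|\mathbf 1_{Q_j}T_l\mathbf 1_{Q_{j+\Delta}}\|\le B_l(\Delta).
$$

For a path $\mathbf j=(j_1,\dots,j_n)$ put $\Delta_l=j_{l+1}-j_l$ and $V_i=V\mathbf 1_{Q_{j_i}}$, and consider

$$
Y(\mathbf j)=\langle V_1T_1\Pi V_2T_2\Pi\cdots T_{n-1}\Pi V_n\rangle .
$$

Expanding each $\Pi$ gives $2^{n-1}$ signed terms. Each is a product of averages of consecutive strings $V_iT_i\cdots V_{i'}$, joined by operators $T_l$. Replace each average by $\langle\cdot\rangle_w$, with $J$ the set of cubes in its string, and call the result $Y_w$. Lemma 1 gives

$$
\|Y_w(\mathbf j)\|\le(4v_0)^n\prod_lB_l(\Delta_l).\tag{7}
$$

We write $Y_s$ when $w=\nu_s$.

Let $\mathcal L_l$ be the set of balls that meet both a cube $Q_{j_i}$ with $i\le l$ and a cube $Q_{j_{i'}}$ with $i'>l$. Call numbers $\sigma_1,\dots,\sigma_{n-1}\ge0$ *admissible* if every ball $b$, of radius $r$, satisfies

$$
\sum_{l:\ b\in\mathcal L_l}\sigma_l\le2r .
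$$

**Lemma 2.** *For admissible $\sigma_l$ and $|s-1|<\theta_0$,*

$$
\|Y_s(\mathbf j)\|\le K_1^n\,e^{-\beta\sum_l\sigma_l}\prod_lB_l(\Delta_l).
$$

*Proof.* Let $\Lambda=\{l:\sigma_l\ge2r_0\}$. For $l\in\Lambda$ introduce a complex variable $\zeta_l$ with $|\zeta_l|<e^{\beta\sigma_l}$, and put

$$
w(b)=\nu_s(r)\prod_{l\in\Lambda:\ b\in\mathcal L_l}\zeta_l .
$$

By admissibility, the product is empty when $r<r_0$, and its modulus never exceeds $e^{2\beta r}=e^{r/4}$. Hence $|w-\nu|\le h$. So $Y_w$ is holomorphic in $(s,\zeta)$ and obeys (7).

We claim that $Y_w=0$ when some $\zeta_l=0$. By the identity theorem it suffices to take $s$ real and the other variables in $[0,1]$. Then $w\ge0$ defines a true Poisson process, which has no ball in $\mathcal L_l$. The families $(V_1,\dots,V_l)$ and $(V_{l+1},\dots,V_n)$ are therefore independent.

The factor $Z=\Pi V_{l+1}T_{l+1}\cdots\Pi V_n$ has mean zero and depends only on the second family. Its product with any function of the first family also has mean zero. Each $\Pi$ to the left of $Z$ thus acts as the identity, and the outer average vanishes. This proves the claim.

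It follows that $Y_w/\prod_{l\in\Lambda}\zeta_l$ is holomorphic on the polydisc. By the maximum principle, its norm at $\zeta=(1,\dots,1)$ is at most the right side of (7) times $e^{-\beta\sum_{l\in\Lambda}\sigma_l}$. Restoring the indices outside $\Lambda$ costs at most $e^{2\beta r_0n}$. ∎

**The sum over paths.** For a complex wavevector $\mathbf p$ define the following linear map on constant strains:

$$
\Phi(s,\mathbf p;T_1,\dots,T_{n-1})=\sum_{\mathbf j:\ j_1=0}\ \int_{Q_0}e^{-i\mathbf p\cdot\mathbf x}\,\big[Y_s(\mathbf j)\,e^{i\mathbf p\cdot(\cdot)}\big](\mathbf x)\,d\mathbf x.\tag{8}
$$

Suppose that $s$ and $\mathbf p$ are real and the $B_l$ are summable. The operator $\langle VT_1\Pi V\cdots T_{n-1}\Pi V\rangle$ of the medium $V(s\,\cdot)$ then has summable blocks, so it acts on plane waves. Since it commutes with translations, (8) is its Fourier symbol.

Put $d_l=\min_{i\le l<i'}|j_i-j_{i'}|$.

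**Lemma 3.** *Let $\eta=|\operatorname{Im}\mathbf p|\le\beta/2$ and $|s-1|<\theta_0$. For any index $l_0$, the term of (8) belonging to $\mathbf j$ has norm at most*

$$
K_2^n\,e^{-\beta d_{l_0}/2}\prod_lB_l(\Delta_l)\,e^{\eta|\Delta_l|/3}.
$$

*Proof.* Choose a unit vector $\mathbf e$ with $\operatorname{Im}\mathbf p=-\eta\mathbf e$, and put $u_i=\mathbf e\cdot j_i$. The term has norm at most $e^{2\eta}e^{\eta u_n}\|Y_s(\mathbf j)\|$. Consider the possibly empty intervals

$$
I_l=\Big(\max_{i\le l}u_i,\ \min_{i>l}u_i\Big).
$$

They are pairwise disjoint. If $u_n>0$, almost every level in $(0,u_n)$ is crossed an odd number of times by the sequence $u_1=0,u_2,\dots,u_n$. A level crossed only once, at step $l$, lies in $I_l$. Therefore

$$
3u_n\le\sum_l|\Delta_l|+2\sum_l|I_l|.\tag{9}
$$

This inequality is trivial if $u_n\le0$.

Every point of a cube is within distance 1 of its centre. The projection on $\mathbf e$ of a ball in $\mathcal L_l$ therefore contains $I_l$ shortened by 1 at each end. As these intervals are disjoint, the numbers $(|I_l|-2)_+$ are admissible.

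A ball in $\mathcal L_{l_0}$ has diameter at least $d_{l_0}-2$. So the numbers $(d_l-2)_+\mathbf 1[l=l_0]$ are admissible too. Lemma 2, applied to the mean of these two choices, yields the factor

$$
e^{\beta n}\exp\Big(-\frac\beta2\sum_l|I_l|-\frac\beta2d_{l_0}\Big).
$$

Since $2\eta/3\le\beta/2$, combining this with (9) proves the lemma. ∎

**Continuation to real frequency.** Appendix A shows that $\Gamma(z)$ has the block bound

$$
B(\Delta)=C\,\frac{(1+|z||\Delta|)^3}{(1+|\Delta|)^3}\,e^{-|\Delta|\operatorname{Im}z/c_L}.\tag{10}
$$

The constant is uniform for bounded $z$ in any sector $\vartheta\le\arg z\le\pi-\vartheta$ with $\vartheta>0$. Write $\Phi_n(s,\mathbf p,z)$ for (8) with every $T_l=\Gamma(z)$. By Lemma 3 the sum converges locally uniformly, and is holomorphic, on

$$
|s-1|<\theta_0,\qquad|\operatorname{Im}\mathbf p|<\min(\beta/2,\ 3\operatorname{Im}z/c_L).\tag{11}
$$

Fix $0<\theta<\theta_0$ with $3\omega_{\max}\sin\theta/c_L<\beta/2$. Then fix $0<\varphi<\theta$ with

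$$
(3-\delta)\sin\theta\le(3-\delta/2)\sin(\theta-\varphi).
$$

For $(\mathbf q,z)\in\mathcal D$ and $s=e^{i\theta}$, the number $\eta=|\operatorname{Im}(s\mathbf q)|=q\sin\theta$ satisfies

$$
\eta<\frac\beta2,\qquad\frac\eta3\le\Big(1-\frac\delta6\Big)\frac{\operatorname{Im}(sz)}{c_L},\qquad \operatorname{Im}(sz)\ge|z|\sin(\theta-\varphi).\tag{12}
$$

Thus $(s,s\mathbf q,sz)$ lies in (11). With $B$ evaluated at the frequency $sz$,

$$
\sum_\Delta B(\Delta)e^{\eta|\Delta|/3}\le C\sum_\Delta\frac{e^{-c|z||\Delta|}}{(1+|\Delta|)^3}\le C\ell.\tag{13}
$$

Lemma 3 now gives $\|\Phi_n(e^{i\theta},e^{i\theta}\mathbf q,e^{i\theta}z)\|\le K^n\ell^{\,n-1}$ on $\mathcal D$.

We next identify this function with $M_n$. The symbol of $\Gamma$ is homogeneous of degree zero in $(\mathbf p,z)$. For real $s$ and $\operatorname{Im}z>0$, the change of variable $\mathbf x\to s\mathbf x$ therefore gives

$$
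\Phi_n(s,s\mathbf q,sz)=M_n(\mathbf q,z).\tag{14}
$$

Fix $(\mathbf q,z)\in\mathcal D$ with $\operatorname{Im}z>0$. The set of $s$ for which $(s,s\mathbf q,sz)$ satisfies (11) is open and convex. It contains both $e^{i\theta}$ and a real interval around 1. By the identity theorem, (14) holds at $s=e^{i\theta}$. Its left side is then the required extension to $\mathcal D$. Since $\|D(\mathbf q)\|\le q$, part (i) follows.

For part (iii), enlarge $K$ so that $K\epsilon\le1/2$ has two consequences. The tensor $C_0+\epsilon V$ is uniformly positive, and, by (1), $\epsilon v_0\|\Gamma(z)\|<1$ for $\pi/8<\arg z<\pi/4$.

Given the point $(\mathbf q_0,z_0)$ of interest, choose $\omega_1<|z_0|$ with $c_Lq_0<(3-\delta)\omega_1$ and $K\epsilon\ell(\omega_1)<1$. Consider the connected set

$$
\omega_1<|z|<\omega_{\max},\qquad 0<\arg z<\pi/4.
$$

There both $\langle G\rangle$ and $\Sigma$ are holomorphic functions of $z$ with values in $L^\infty$ of the ball $c_Lq<(3-\delta)\omega_1$. The Dyson equation (2) holds for $\arg z>\pi/8$, and hence on the whole set.

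Finally, $\langle G\rangle$ is bounded in $\mathbf q$ and $\Sigma$ is continuous in $\mathbf q$. The matrix in (iii) is therefore invertible at every $\mathbf q$, and its inverse is the continuous version of $\langle G\rangle$.

**The imaginary part.** To prove (ii), we compare $\Gamma$ with a propagator that does not radiate but has the same expansion through order $z^2$. In the manner of a Pauli–Villars subtraction, put

$$
\Gamma^\flat(z)=\tfrac53\,\Gamma(iz)-\tfrac23\,\Gamma(2iz),\qquad\operatorname{Re}z>0.
$$

Define $M_n^\flat$ and $\Phi_n^\flat$ with $\Gamma^\flat$ in place of $\Gamma$. For real $\omega$ the operator $\Gamma^\flat(\omega)$ is self-adjoint and commutes with $\Pi$. Hence $M_n^\flat(\mathbf q,\omega)$ is Hermitian.

The proof of (14) applies with $\operatorname{Re}z$ in place of $\operatorname{Im}z$ in (11). Since $\cos\theta>\sin\theta$, it gives $M_n^\flat(\mathbf q,\omega)=\Phi^\flat_n(s,s\mathbf q,s\omega)$ at $s=e^{i\theta}$. At the frequency $s\omega$, the operator $\Gamma^\flat$ also obeys (10). By Appendix A, the difference $\Gamma-\Gamma^\flat$ has the block bound

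$$
C\omega^3e^{-|\Delta|\omega\sin\theta/c_L}.\tag{15}
$$

Replace the propagators one at a time. This writes $\Phi_n-\Phi_n^\flat$ as $n-1$ sums of the form (8), each with $T_{l_0}=\Gamma-\Gamma^\flat$ at one step $l_0$. Apply Lemma 3 with this $l_0$. By (12) and (15), that step contributes at most $C\omega^3e^{-\beta d_{l_0}/2}$.

Fix the other steps. Each of the fewer than $n^2$ differences $j_{i'}-j_i$ with $i\le l_0<i'$ then equals $\Delta_{l_0}$ plus a constant. Consequently

$$
\sum_{\Delta_{l_0}}e^{-\beta d_{l_0}/2}\le Cn^2 .
$$

The other $n-2$ steps are summed with (13). After enlarging $K$, we obtain $\|M_n-M_n^\flat\|\le K^n\omega^3\ell^{\,n-2}$. As $M_n^\flat$ is Hermitian, (ii) follows. This completes the proof of Theorem I. ∎

### 2.2 The case of an exponential covariance

We now take the case studied in [1], where only the shear modulus fluctuates:

$$
\mu(\mathbf x)=\mu_0\,[1+\epsilon\xi(\mathbf x)],\qquad\langle\xi\rangle=0,\qquad\langle\xi(\mathbf x)\xi(0)\rangle=e^{-|\mathbf x|}.
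$$

Thus $V=2\mu_0\xi$ times the identity. The field $\xi$ is the mosaic of Appendix B, with any bounded law of mean zero and variance one in the domains. We assume $c_L<3c_T$, which means a Poisson ratio below $7/16$. For small $\delta$, both acoustic branches then lie in $\mathcal D$.

By isotropy, $\Sigma=\Sigma_LP_L+\Sigma_TP_T$. The averaged Green's functions and the current spectra are, for $\alpha=L,T$,

$$
g_\alpha=\frac1{z^2-c_\alpha^2q^2-\Sigma_\alpha},\qquad C_\alpha(q,\omega)=-\frac{2\omega}\pi\operatorname{Im}g_\alpha(q,\omega+i0).
$$

The covariance has Fourier transform $8\pi/(1+k^2)^2$. With $x=\hat{\mathbf q}\cdot\hat{\mathbf k}$, the Born term is

$$
\Sigma_{2,\alpha}=\mu_0^2q^2\sum_{\alpha'}\int\frac{d\mathbf k}{(2\pi)^3}\,\frac{8\pi}{(1+|\mathbf q-\mathbf k|^2)^2}\,\frac{k^2L_{\alpha\alpha'}(x)}{z^2-c_{\alpha'}^2k^2}.
$$

The angular factors are the standard ones [1]:

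$$
L_{LL}=4x^4,\qquad L_{LT}=2L_{TL}=4x^2(1-x^2),\qquad L_{TT}=\tfrac12(1-3x^2+4x^4).
$$

Put $k_{\alpha}=\omega/c_{\alpha}$. The Sokhotski–Plemelj formula gives

$$
W_\alpha(q,\omega):=-\operatorname{Im}\Sigma_{2,\alpha}=\mu_0^2q^2\sum_{\alpha'}\frac{k_{\alpha'}^3}{c_{\alpha'}^2}\int_{-1}^1\frac{L_{\alpha\alpha'}(x)\,dx}{(1+q^2+k_{\alpha'}^2-2qk_{\alpha'}x)^2}.\tag{16}
$$

At the real points of $\mathcal D$ we have $W_\alpha\ge cq^2\omega^3$. Hence (4) becomes a relative bound on the exact self-energy, uniform for $K\epsilon\ell\le1/2$:

$$
-\operatorname{Im}\Sigma_\alpha(q,\omega)=\epsilon^2W_\alpha(q,\omega)\,[1+O(\epsilon\ell)].\tag{17}
$$

### 2.3 The mixing of polarizations

Put $\rho=c_T/c_L$. The window $c_Lq/3<\omega<c_Lq$ lies below the main longitudinal line and contains the transverse frequency $c_Tq$.

**Corollary I.** *Fix $q>0$ and a compact interval $\mathcal I$ in this window. For small $\epsilon$ the exact current $C_L$ is real analytic on $\mathcal I$, and*

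$$
\epsilon^{-2}C_L(q,\omega)=S(q,\omega)+O(\epsilon),\qquad S=\frac{2\omega}\pi\,\frac{W_L(q,\omega)}{(c_L^2q^2-\omega^2)^2}.\tag{18}
$$

*The same holds for each derivative in $\omega$. Moreover:*

*(a) If $q<2\sqrt3\,\rho/(1-\rho^2)$, then $C_L$ is strictly increasing on $\mathcal I$ for small $\epsilon$.*

*(b) For every small $d>0$ there is $q_*$ such that, for each $q>q_*$ and all sufficiently small $\epsilon$, $C_L$ has a local maximum with $|\omega/(c_Tq)-1|<d$.*

*Proof.* By Theorem I, $\epsilon^{-2}\Sigma_L=\Sigma_{2,L}+O(\epsilon)$ uniformly on a complex neighbourhood of $\mathcal I$. The denominator of $g_L$ stays away from zero there. Cauchy's estimates give (18) and its derivatives.

(a) By (16), $S$ is a positive superposition of functions $\omega^4\mathcal N^{-2}(c_L^2q^2-\omega^2)^{-2}$, where $\mathcal N=1+q^2+k^2-2qkx$ and $k=\omega/c_{\alpha'}$. Put $y=\omega/(c_Lq)<1$ and $\kappa=k/q$. For such a function, $\omega\,\partial_\omega\log$ equals

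$$
\frac4{1-y^2}-\frac{4k(k-qx)}{\mathcal N}.
$$

This has the sign of

$$
1+q^2+y^2k^2-(1+y^2)qkx\ \ge\ 1-q^2(\kappa-1)(1-y^2\kappa).
$$

The right side is positive when $\kappa\le1$, which covers the whole $LL$ term. In the $LT$ term $y=\rho\kappa$. For $\kappa=1+u>1$,

$$
(\kappa-1)(1-\rho^2\kappa^3)\le u(1-\rho^2-3\rho^2u)\le\frac{(1-\rho^2)^2}{12\rho^2}.
$$

Under the stated condition on $q$ we therefore have $\partial_\omega S>0$ on $\mathcal I$. Now apply (18) to the first derivative.

(b) Put $\omega=\sigma c_Tq$ with $|\sigma-1|\le d$. Then $q^2S=E_L(\sigma)J_L+E_T(\sigma)J_T$. The functions $E_{\alpha'}$ are positive, continuous and independent of $q$, and

$$
J_{\alpha'}=\int_{-1}^1\frac{L_{L\alpha'}(x)\,dx}{\big[q^{-2}+(1-\kappa_{\alpha'})^2+2\kappa_{\alpha'}(1-x)\big]^2},\qquad\kappa_L=\rho\sigma,\quad\kappa_T=\sigma.
$$

As $q\to\infty$, both integrals stay bounded at $\sigma=1\pm d$. At $\sigma=1$, monotone convergence gives

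$$
J_T\to\int_{-1}^1\frac{x^2(1+x)}{1-x}\,dx=\infty.
$$

For large $q$, $S$ is therefore larger at $\sigma=1$ than at both endpoints. By (18), so is $C_L$ for small $\epsilon$. ∎

The $LL$ term of $S$ increases throughout the window for every $q$. The maximum in (b) is thus caused by conversion to transverse waves.

For the ratio $\rho=0.53$ used in [1], part (a) covers $aq\le2.5$. The secondary peak reported there, at $aq\sim1$ and $\epsilon^2=0.4$, does not survive as a local maximum in the weak-disorder limit of these media. Our result makes no claim about that larger value of the disorder.

### 2.4 Features of the acoustic dynamics

**Corollary II.** *Fix $q_{\max}$ and write $\ell=\ell(q)$. There are $c,c'>0$ such that the following holds for $0<q\le q_{\max}$, $0<\epsilon\ell\le c$ and $\alpha=L,T$. The continuation of $g_\alpha$ has exactly one pole $z_\alpha$ in the disc $|z-c_\alpha q|<c'q$. This pole is simple and is a convergent power series in $\epsilon$. Uniformly in $q$,*

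$$
z_\alpha=c_\alpha q+\epsilon^2\,\frac{\Sigma_{2,\alpha}(q,c_\alpha q)}{2c_\alpha q}+O(\epsilon^3\ell^2q),\qquad
-2\operatorname{Im}z_\alpha=\epsilon^2\,\frac{W_\alpha(q,c_\alpha q)}{c_\alpha q}\,[1+O(\epsilon\ell)].\tag{19}
$$

*Proof.* Choose $\delta$, $\omega_{\max}$ and $c'$ so that the disc of radius $2c'q$ lies in $\mathcal D$ for all these $q$. On that disc $|\Sigma_\alpha|\le C|\epsilon|^2\ell q^2$, for complex $\epsilon$ as well. On the smaller disc, Cauchy's estimate gives $|\partial_z\Sigma_\alpha|\le C|\epsilon|^2\ell q$.

By Rouché's theorem, $f=z^2-c_\alpha^2q^2-\Sigma_\alpha$ has exactly one zero in the smaller disc. This zero is simple and holomorphic in $\epsilon$, and $z_\alpha-c_\alpha q=O(\epsilon^2\ell q)$. Substitution in $f=0$ gives the first formula.

For real $\epsilon$, the function $\operatorname{Re}f$ has a real zero $\omega_*=c_\alpha q\,[1+O(\epsilon^2\ell)]$. By (16), $\omega\,\partial_\omega\log W_\alpha$ is bounded. Hence (17) gives

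$$
f(\omega_*)=i\epsilon^2W_\alpha(q,c_\alpha q)\,[1+O(\epsilon\ell)].
$$

On the segment from $\omega_*$ to $z_\alpha$ we have $f'=2c_\alpha q\,[1+O(\epsilon^2\ell)]$. Integrating $f'$ along this segment gives the second formula. ∎

Near each line, $g_\alpha$ is thus exactly a damped pole plus a holomorphic background. For $aq\ll1$, with $a$ restored, (16) and (19) give the Rayleigh attenuation

$$
-2\operatorname{Im}z_L=\frac8{15}\,\epsilon^2\mu_0^2c_L^2\Big(\frac3{c_L^5}+\frac2{c_T^5}\Big)a^3q^4\,\big[1+O(a^2q^2)+O(\epsilon\ell)\big].
$$

The condition $\epsilon\ell\le c$ allows $aq$ to be exponentially small in $1/\epsilon$. One convergent series therefore covers the Rayleigh region and the region $aq\gtrsim1$ where the polarizations mix.

## 3. Conclusion

For random mosaics satisfying (H), the full perturbative series of the elastic self-energy converges at real frequency. Its sum gives the exact averaged Green's dyadic, and (4) bounds the error of every truncation. For the exponential covariance this determines the acoustic poles and the spectrum at the transverse frequency with controlled errors. It also proves that a transverse peak is absent at small wavevectors and present at large ones.

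The result has three limits. The constant $K$ has not been evaluated numerically, so convergence is not established for the disorder strengths fitted to real glasses. The proof needs an analytic distribution of radii. Finally, it does not reach frequencies below $c_Lq/3$. We expect a singularity at that threshold, where three longitudinal waves can carry the wavevector $\mathbf q$, but we have not proved this.

## Appendix A

We prove (10) and (15). The symbol of $G_0$ is

$$
\frac{1}{z^2-c_T^2p^2}+\frac{(c_L^2-c_T^2)\,\mathbf p\otimes\mathbf p}{(z^2-c_L^2p^2)(z^2-c_T^2p^2)}.
$$

Put $k_\alpha=z/c_\alpha$ and $r=|\mathbf x|$. The kernel of $(p^2-k_T^2)^{-1}$ is $e^{ik_Tr}/4\pi r$. The kernel of $(p^2-k_L^2)^{-1}(p^2-k_T^2)^{-1}$ is

$$
\frac{e^{ik_Tr}-e^{ik_Lr}}{4\pi r\,(k_T^2-k_L^2)}=\frac{i}{4\pi(k_T+k_L)}\int_0^1e^{i[k_L+u(k_T-k_L)]r}\,du .
$$

For $\mathbf x\ne0$, the kernel of $\Gamma$ consists of second derivatives of the first function and fourth derivatives of the second. A fourth derivative of $e^{ikr}$ is bounded by $C|e^{ikr}|\sum_{m=1}^4|k|^mr^{m-4}$. Therefore

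$$
|\Gamma(\mathbf x,z)|\le C(1+|z|r)^3\,r^{-3}\,e^{-r\operatorname{Im}z/c_L}.\tag{A1}
$$

This gives (10) for $|\Delta|\ge4$. For the remaining blocks use (1).

Now let $z=e^{i\theta}\omega$. For $p\ge C\omega$,

$$
\frac{p^2}{z^2-c_\alpha^2p^2}=-\frac1{c_\alpha^2}\Big[1+\frac{z^2}{c_\alpha^2p^2}+O\Big(\frac{\omega^4}{p^4}\Big)\Big].
$$

The first two terms cancel in $\Gamma-\Gamma^\flat$, because $1-\frac53+\frac23=0$ and $1+\frac53-\frac83=0$. By (1), the symbol of the difference is also bounded. Its $L^1$ norm is thus $O(\omega^3)$, so its kernel is a function bounded by $C\omega^3$.

For $\omega r\ge1$, apply (A1) at $z$, $iz$ and $2iz$, and use $\operatorname{Im}(iz)\ge\operatorname{Im}z$. The kernel is then at most $C\omega^3e^{-r\omega\sin\theta/c_L}$ for all $r$. This proves (15).

## Appendix B

We construct a mosaic with exponential covariance. Take $\pi_t$ independent of $t$, with mean zero, and let

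$$
\nu(r)=-\frac d{dr}\,\frac{\tanh r}{r\cosh^2r}.
$$

Both $\tanh r/r$ and $\cosh^{-2}r$ are positive and decreasing, so $\nu\ge0$. The function $\nu$ is holomorphic for $\operatorname{Re}r>0$, regular at 0, and $O(e^{-2\operatorname{Re}r})$ for $|\arg r|\le\pi/4$. Hence (H) holds.

Leaves covering two given points at distance $x$ arrive at the rate

$$
\gamma(x)=\int_{x/2}^\infty\nu(r)\Big(\frac{4\pi}3r^3-\pi r^2x+\frac\pi{12}x^3\Big)dr .
$$

The bracket and its $x$-derivative vanish at $r=x/2$. Therefore

$$
\gamma''(x)=\frac{\pi x}2\int_{x/2}^\infty\nu\,dr=\pi\,\frac{\tanh(x/2)}{\cosh^2(x/2)} .
$$

Since $\gamma$ vanishes at infinity, $\gamma(x)=4\pi/(1+e^x)$.

The two points share their earliest leaf exactly when the first leaf to cover either of them covers both. As is classical [17], this has probability

$$
\frac{\gamma(x)}{2\gamma(0)-\gamma(x)}=e^{-x}.
$$

Different leaves carry independent values of mean zero. The normalized covariance is therefore $e^{-x}$.

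## References

1. M. G. Izzo, G. Ruocco, S. Cazzato, *The mixing of polarizations in the acoustic excitations of disordered media with local isotropy*, arXiv:1705.09951.
2. R. C. Bourret, Nuovo Cimento **26**, 1 (1962).
3. F. C. Karal, J. B. Keller, J. Math. Phys. **5**, 537 (1964).
4. R. L. Weaver, J. Mech. Phys. Solids **38**, 55 (1990).
5. M. Calvet, L. Margerin, J. Acoust. Soc. Am. **131**, 1843 (2012).
6. W. Schirmacher, G. Ruocco, *Heterogeneous elasticity: the tale of the boson peak*, arXiv:2009.05970.
7. M. Huang, S. I. Rokhlin, M. J. S. Lowe, *A unified closed-form theory for elastic waves in polycrystals of any crystal symmetry*, arXiv:2611.26674.
8. C. M. Kube, N. A. Leo, R. A. Lebensohn, *An energy formulation of elastic-wave scattering in polycrystals*, arXiv:2612.34650.
9. J. Bourgain, *On a homogenization problem*, J. Stat. Phys. **172**, 314 (2018).
10. J. Kim, M. Lemm, *On the averaged Green's function of an elliptic equation with random coefficients*, arXiv:1804.10260.
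11. M. Duerinckx, M. Lemm, F. Pagano, *On Bourgain's approach to stochastic homogenization*, arXiv:2406.09909.
12. J. Lukkarinen, H. Spohn, Arch. Ration. Mech. Anal. **183**, 93 (2007).
13. A. Black, R. Drogin, F. Hernández, *Self-consistent equations and quantum diffusion for the Anderson model*, arXiv:2506.06468.
14. G. Poirot, *Mean Green's function of the Anderson model at weak disorder with an infra-red cut-off*, arXiv:cond-mat/9702111.
15. D. Hasler, J. Koberstein, *On asymptotic expansions of resolvents for Poisson distributed random Schrödinger operators*, preprint.
16. J. Aguilar, J. M. Combes, Commun. Math. Phys. **22**, 269 (1971).
17. G. Matheron, *Schéma booléen séquentiel de partition aléatoire* (Centre de Morphologie Mathématique, 1968); D. Jeulin, Signal Process. **16**, 403 (1989).
18. G. Last, M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017).
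19. S. Zuyev, Adv. Appl. Probab. **31**, 355 (1999).
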